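# Generating collection transformations from unrestricted classical proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\Delta_0$ formula that determines one nested relation from another can be implemented in the nested relational calculus (NRC). Polynomial time synthesis of the implementation was known for intuitionistic proofs of functionality and for focused classical proofs. We remove these restrictions. Our algorithm is polynomial in the *height* of an arbitrary cut-free classical proof, and it needs only a bound on the height, not the proof. It is also polynomial in the size of a first-order tableau that uses extensionality as an axiom. We then determine the cost of cuts. For proofs of height $n$ and cut rank $r$, the worst-case size of an implementation is a tower of exactly $r$ exponentials over a polynomial in $n$. The lower bounds are unconditional. The method also gives a Beth theorem for untyped sets.

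## 1 Introduction

Nested relations are the objects built from atomic values by forming tuples and sets. A transformation of such objects can be given explicitly, by an NRC expression. It can also be given implicitly, by a $\Delta_0$ formula $\Sigma(\vec i,o,\vec a)$ such that
$$\Sigma(\vec i,o,\vec a)\wedge\Sigma(\vec i,o',\vec a')\models o=o'.$$
A proof of this entailment is a *proof of functionality*.

Benedikt and Pradic [BP21] showed that every implicit definition has an NRC implementation, and that one can be found in polynomial time from an intuitionistic proof of functionality. They conjectured that classical proofs can be handled efficiently too. Benedikt, Pradic and Wernhard [BPW23, BPW24] gave a general cut-free classical calculus and a focused one, and proved a polynomial bound for the focused one. Both calculi avoid the extensionality axiom, and so never use an equality between sets as a primitive fact. The next example shows why such equalities need care.

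**Example 1.1.** Let $\mathsf{step}$ be a definable operation on sets. Suppose an auxiliary relation holds triples $(t,S,T)$. The specification requires $T=\mathsf{step}(S)$ when $t=0$. For each triple $(t+1,S,T)$ it requires a midpoint $W$ with triples $(t,S,W)$ and $(t,W,T)$.

To prove that $(n,S)$ determines $T$, take two solutions and ask whether their midpoints are equal. Either answer reduces the claim from $n$ to $n-1$, so the proof has height $O(n)$. But the transformation is $\mathsf{step}^{2^n}$, and we will see that it can require an NRC expression of exponential size. ◁

Our first contribution is a synthesis algorithm for a classical calculus with primitive equality at all types, an extensionality rule, and cuts on atoms. The algorithm is polynomial in a measure we call *weight*. Weight never exceeds the number of inferences, and for cut-free proofs it equals the height. We obtain a polynomial bound for the unfocused calculus of [BPW23], in terms of height rather than size, and a polynomial bound for ordinary tableaux with extensionality axioms.

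Our second contribution shows where polynomial synthesis ends. Let $\exp_0(n)=n$ and $\exp_{r+1}(n)=2^{\exp_r(n)}$. The worst-case size of an implementation is as follows.

| Proofs of functionality | Measure $n$ | Size |
|---|---|---|
| cut-free | height | polynomial |
| atomic cuts, or tableaux with extensionality | size | polynomial |
| cuts of rank $r\ge1$ | height | $\exp_r(n^{\Theta(1)})$ |
| cuts of rank $r+1\ge 2$, those of top rank starting with a quantifier | size | $\exp_r(n^{\Theta(1)})$ |

These bounds concern the size of the expression and the time to produce it. We make no claim about the cost of evaluating it.

**Organization.** Section 2 discusses related work and Section 3 fixes notation. Section 4 presents the calculus and the synthesis theorem. Section 5 treats cuts and Section 6 treats untyped sets. We conclude in Section 7. The more routine arguments are in the supplementary materials.

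## 2 Related work

Segoufin and Vianu [SV05] connected Beth definability with query rewriting over flat relations; see [Ben26] for a survey. The closest work on nested relations is [BP21, BPW23, BPW24]. Our interpolation lemma is a classical, effective form of the higher-type interpolation lemma of [BP21]. Our treatment of extensionality uses the two premises of an equivalence to bound a set from both sides. We take this idea from the parameter collection theorem of [BPW23]. What we add is an increasing sequence of domains of shared objects, which lets a single induction handle all types and all orders of inference.

Reading an interpolant as a decision about which side is unsatisfiable is standard in proof complexity [Kra97]. We compress exponentially large proofs using quantified Boolean formulas [SM73]. Koch [Koc06] studied the combined complexity of NRC, and Suciu and Tannen [ST97] related NRC to bounded depth circuits.

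Cut elimination bounds in terms of quantifier depth and alternation are due to Zhang [Zha91] and Gerhardy [Ger05]. Non-elementary lower bounds on cut elimination are due to Statman [Sta79] and Orevkov [Ore82]; see also [Bus12]. Section 5 adapts their arguments, including Orevkov's iterated induction formulas. Our lower bound concerns the size of every equivalent program, rather than the size of proofs.

The rudimentary set functions are due to Gandy [Gan74] and Jensen [Jen72]. They have been characterized by provable *totality* in weak set theories [Saz85, Ara15]. Section 6 assumes only provable uniqueness.

## 3 Preliminaries

**Nested relations.** Fix a nonempty set $\mathcal U$ of Ur-elements. The *basic types* are $\mathcal U$ and $\mathsf{Set}(B_1\times\dots\times B_k)$, where $k\ge0$ and the $B_l$ are basic. Every type of [BP21] is isomorphic to a product of basic types, by NRC expressions of polynomial size. So we let the variables of formulas have basic types, and terms built by tupling and projection become tuples of variables. Entailment refers to all nested relations, finite or infinite, over all choices of $\mathcal U$.

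**Nested Relational Calculus.** NRC has variables, tupling, projections, $\emptyset$, $\{E\}$, $E\cup E'$, $E\setminus E'$ and $\bigcup\{E\mid x\in E'\}$. As in [BPW23] we include $\mathsf{get}$, which returns the element of a singleton and a default value on other sets. Booleans are the two subsets of $\{()\}$.

Connectives, equality, membership, products, comprehension, and quantification over a set given by an expression are all definable, using each argument once. For set-valued $E$, the expression $\bigcup\{E\mid x\in\{E'\}\}$ gives the name $x$ to the value of $E'$. Thus a sequence of definitions, each referring to earlier ones by name, gives an expression whose size is linear in their total size.

**$\Delta_0$ formulas.** The *atoms* are $x=y$, at any basic type, and $\vec z\in y$. An atom is *flat* if it is an equality of Ur-elements or if $\vec z$ consists of Ur-elements. The *negative literals* are $x\ne y$ and $\vec z\notin y$. In each of these four forms, $y$ is the *head*. Formulas are built from literals, $\top$ and $\bot$ using $\wedge$, $\vee$, $\exists\vec x\in y$ and $\forall\vec x\in y$. Negation is defined by duality. Sizes of formulas and expressions include their types, and a variable counts as one symbol.

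In [BP21, BPW23] formulas have only equalities of Ur-elements as atoms. There a negative literal $\ell$ stands for its *expansion* $[\ell]$. At type $\mathcal U$ the expansion of $x\neq y$ is itself, and otherwise
$$[x\ne y]=(\exists\vec z\in x\,[\vec z\notin y])\vee(\exists\vec z\in y\,[\vec z\notin x]),\qquad [\vec u\notin y]=\forall\vec z\in y\ \textstyle\bigvee_l[u_l\ne z_l].$$

**Implicit definitions.** An expression $E(\vec i)$ *implements* $\Sigma(\vec i,o,\vec a)$ if $\Sigma\models o=E(\vec i)$. An output of product type is treated one component at a time, with the other components counted among $\vec a$. We pad $\vec a$ with an unused variable of type $\mathcal U$ and one of each type occurring, possibly as a component, in $\Sigma$.

## 4 Synthesizing transformations from classical proofs

**Proof system.** A *sequent* is a list of formulas together with a finite set of *declared* variables that includes the free ones. It asserts that the formulas are jointly unsatisfiable. An *axiom* is a sequent containing $\bot$ or a literal $x\ne x$. In each rule below, every premise consists of the conclusion and the added formulas. A bar separates premises.

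| Rule | The conclusion contains | The premises add |
|---|---|---|
| $(\wedge)$ | $\varphi\wedge\psi$ | $\varphi,\psi$ |
| $(\vee)$ | $\varphi\vee\psi$ | $\varphi\ \mid\ \psi$ |
| $(\exists)$ | $\exists\vec x\in y\ \varphi$ | $\vec z\in y,\ \varphi[\vec z/\vec x]$ |
| $(\forall)$ | $\forall\vec x\in y\ \varphi$ and $\vec z\in y$ | $\varphi[\vec z/\vec x]$ |
| $(\notin)$ | $\vec u\notin y$ and $\vec z\in y$ | $u_1\ne z_1\ \mid\ \cdots\ \mid\ u_k\ne z_k$ |
| $(=)$ | $x=y$ or $y=x$, and a literal $\ell$ | $\ell$ with one occurrence of $x$ replaced by $y$ |
| (Ext) | $x\ne y$ at a set type | $\vec z\in x,\ \vec z\notin y\ \mid\ \vec z\in y,\ \vec z\notin x$ |
| (Cut) | | $\neg\varphi\ \mid\ \varphi$ |

In $(\exists)$ and (Ext) the variables $\vec z$ are newly declared. The free variables of a cut formula must already be declared. A *proof of functionality* of $\Sigma$ is a proof of
$$\Sigma(\vec i,o,\vec a),\quad\Sigma(\vec i,o',\vec a'),\quad o\ne o'.$$

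**Proposition 4.1.** *The calculus is sound, and it is complete without (Cut).*

The proof is in Appendix A.1.

**Example 4.2.** The sequent $w\in r,\ \forall x\in l\,(l\in r),\ \forall y\in w\,(l\in r),\ l\notin r$ is used in [BP21] to separate classical from intuitionistic reasoning. Here $(\notin)$ yields $l\ne w$, and (Ext) yields a member of $l$ or of $w$. In either premise $(\forall)$ yields $l\in r$, and then $(\notin)$ yields $l\ne l$. ◁

**Weight.** The *size* of a proof is its number of inferences. Its *height* is the largest number of inferences on a branch. For a proof whose cuts are all on atoms, we define the *weight* as follows.

- An axiom has weight $0$.
- A cut on a non-flat atom has weight $1+w_0+w_1$, where $w_0,w_1$ are the weights of its premises.
- Any other inference has weight one more than the maximum weight of its premises.

The weight is at most the size, and less than $2^h$ for a proof of height $h$. It equals the height when all cuts are flat.

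**Theorem 4.3.** *There is a polynomial time algorithm that takes $\Sigma$ and a number $m$ in unary, and returns an NRC expression. The expression implements $\Sigma$ whenever $\Sigma$ has a proof of functionality of weight at most $m$.*

The theorem transfers to other proof systems by the following simulations, proved in Appendix A.2.

**Proposition 4.4.**

(a) *A proof of functionality of height $h$ in the general, unfocused calculus of [BPW23] yields a cut-free proof of height $O(h+|\Sigma|)$.*

(b) *A closed first-order tableau with $s$ nodes, for the functionality sequent together with the extensionality axioms, yields a proof of weight $O(s)$.*

So synthesis takes time polynomial in $|\Sigma|+h$ in the first case and in $|\Sigma|+s$ in the second. Since (a) refers only to height, it also covers proofs that share subproofs.

**The higher-type interpolation lemma.** We derive Theorem 4.3 from a more general statement.

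**Lemma 4.5.** *Let $\Gamma_L,\Gamma_R$ be sequents whose common declared variables are $\vec c$. Let $\ell(\vec z,y)$ be a negative literal, with $\vec z$ declared in $\Gamma_L$ and head $y$ declared in $\Gamma_R$. From these and $m$ in unary, one can compute in polynomial time an NRC expression $E(\vec c)$ with the following property. If $\Gamma_L,\Gamma_R,\ell$ has a proof of weight at most $m$, then*
$$\Gamma_L,\Gamma_R\models\vec z\in E\qquad\text{and}\qquad\Gamma_R\models\forall\vec d\in E\ \neg\ell(\vec d,y).$$

When $\ell$ is $\vec z\notin y$, this gives $\vec z\in E\subseteq y$. Applied to $\Gamma_L,\vec z\in x$ with $\vec z$ fresh, it turns a proof of $x\subseteq y$ into an expression with $x\subseteq E\subseteq y$.

*Proof of Theorem 4.3.* Apply the lemma to the two copies of $\Sigma$ and the literal $o\ne o'$. Given a solution of $\Sigma$, use it for both copies. Then $o\in E\subseteq\{o\}$, so $\mathsf{get}(E)$ implements $\Sigma$. ∎

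### 4.1 Proof of the interpolation lemma

Fix a proof $\pi$ of weight at most $m$ and a value for $\vec c$. Think of two sides, $L$ and $R$, each claiming to satisfy its part of a sequent. Some objects are public, and a side reveals the value of a variable exactly when that value is public. Using only the revealed values, we will name a side whose claim is false.

We construct sets of public objects $D_0\subseteq\dots\subseteq D_m$. The set $D_0$ consists of the values of $\vec c$ and all their subobjects of basic type. Each $D_j$ will have the same Ur-elements as $D_0$. It will also be *transitive*: if $y\in D_j$ and $\vec d\in y$, then the components of $\vec d$ lie in $D_j$. Below, $X$ is a side and $Y$ is the other side.

**Positions.** A *position of level $j$* consists of:

- a node of $\pi$;
- a *colour*, $L$ or $R$, for each formula of its sequent;
- an *owner*, $L$ or $R$, for each declared variable;
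- a partial, type-respecting map $\nu$ from the declared variables to $D_j$.

Let $i\le j$. A variable $x$ is *$i$-visible to $X$* if $X$ owns it or $\nu(x)\in D_i$. A variable that is $i$-visible to both sides therefore has $\nu(x)\in D_i$.

The position is *$i$-split* if, for each side $X$, every formula of colour $X$ either has all its free variables $i$-visible to $X$, or is a negative literal whose head is $i$-visible to $X$. It is an *$(i,j)$-position* if, in addition, the subproof at its node has weight at most $j-i$.

**Realizations.** Let $\star$ be a new symbol. An *$X$-realization* of an $i$-split position of level $j$ is an assignment $\alpha$ such that:

- $\alpha(x)=\nu(x)$ when $\nu(x)$ is defined;
- when $\nu(x)$ is undefined, $\alpha(x)$ is an object outside $D_j$ if $X$ owns $x$, and is $\star$ otherwise;
- $\alpha$ satisfies every formula of colour $X$, where a negative literal containing $\star$ counts as true.

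Variables that are $i$-visible to $X$ never receive $\star$, so the last condition makes sense.

For $i\le k\le j$, the *restriction* $P|k$ of a position $P$ is the position of level $k$ obtained by deleting from $\nu$ the values outside $D_k$. It is still $i$-split. An $X$-realization of $P$ restricts to one of $P|k$, by assigning $\star$ to the variables that are not $k$-visible to $X$. This can affect only negative literals, and it leaves them true.

**Assigning blame.** We make every $(i,j)$-position *blame* one side, maintaining the invariant

> If a position blames $X$, then it has no $X$-realization.

The construction proceeds by increasing $j$, and for fixed $j$ by decreasing $i$. For $j>0$, the set $D_j$ consists of $D_{j-1}$ and all the sets $A_1$ arising in the second extensionality case below, for all $i<j$. These sets depend only on positions of level $j-1$, so the definition is not circular. Their members are tuples from $D_{j-1}$, so $D_j$ is transitive and has no new Ur-elements.

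Most cases follow one pattern. Suppose $\mathcal C$ is a set of positions already treated, such that:

- if $P$ has an $X$-realization, then some member of $\mathcal C$ has one;
- if $P$ has a $Y$-realization, then every member of $\mathcal C$ has one.

We let $P$ blame $Y$ if some member of $\mathcal C$ blames $Y$, and blame $X$ otherwise. This preserves the invariant. We say that *$X$ chooses from $\mathcal C$*.

Now let $P$ be an $(i,j)$-position. Unless stated otherwise, we pass to the premises keeping the existing colours, owners and values. New formulas get colour $X$, new variables get owner $X$, and the results are treated as $(i+1,j)$-positions. Every $Y$-realization of $P$ extends to each such position, since $Y$ has no new formula to satisfy and no new value to supply.

*Axioms.* Blame the colour of $\bot$ or of $x\ne x$. In the second case $x$ is the head, so it is not assigned $\star$.

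*Rules $(\wedge)$, $(\vee)$, $(\exists)$.* Let $X$ be the colour of the principal formula. Then $X$ chooses among the premises. For $(\exists)$ the choice ranges over all partial extensions of $\nu$ to $\vec z$ with values in $D_j$. An $X$-realization supplies a witness, and we record those of its components that lie in $D_j$.

*Rules $(\forall)$ and $(\notin)$.* Let $X$ be the colour of $\forall\vec x\in y\,\varphi$ or of $\vec u\notin y$.

Suppose first that the guard $\vec z\in y$ has colour $Y$. Then $y$ is $i$-visible to both sides, so $\nu(y)\in D_i$. By transitivity, a $Y$-realization can exist only if $\nu(\vec z)$ is defined and belongs to $\nu(y)$. If this test fails, blame $Y$. If it succeeds, the components of $\nu(\vec z)$ lie in $D_i$.

In the remaining cases, whatever the colour of the guard, $\vec z$ is $i$-visible to $X$ and every $X$-realization satisfies the guard. So the premises are split, and $X$ chooses among them. For $(\notin)$, note that an $X$-realization either assigns $\star$ to some $u_l$, or gives $\vec u$ and $\vec z$ different values.

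*Rule $(=)$.* Let $X$ be the colour of the rewritten literal. If the equation has colour $X$, then $X$ chooses the single premise.

Suppose the equation has colour $Y$. A $Y$-realization can exist only if $\nu(x)$ and $\nu(y)$ are equal or both undefined. If this test fails, blame $Y$. Otherwise, either both values lie in $D_i$, or $Y$ owns both variables. In both cases $x$ is $i$-visible to $X$ exactly when $y$ is, and every $X$-realization assigns them the same value, possibly $\star$. So $X$ chooses the premise.

*Rule (Ext), first case.* Let $X$ be the colour of $x\ne y$, and suppose $x$ is $i$-visible to $X$. An $X$-realization assigns different sets to $x$ and $y$. So $X$ chooses a premise and an extension of $\nu$, as for $(\exists)$.

*Rule (Ext), second case.* Now suppose $x$ is not $i$-visible to $X$. Then $Y$ owns $x$, while $y$ is $i$-visible to $X$. For each partial map $\mu$ from $\vec z$ to $D_{j-1}$, extend $P|(j-1)$ by $\mu$ in two ways:

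- $Q_1^\mu$ adds $\vec z\in x$ with colour $Y$ and $\vec z\notin y$ with colour $X$, and $Y$ owns $\vec z$;
- $Q_2^\mu$ adds $\vec z\in y$ with colour $X$ and $\vec z\notin x$ with colour $Y$, and $X$ owns $\vec z$.

These are $(i,j-1)$-positions. Identifying total maps with tuples, put
$$A_1=\{\vec d: Q_1^{\vec d}\text{ blames }X\},\qquad A_2=\{\vec d: Q_2^{\vec d}\text{ blames }Y\}.$$
Let $\alpha$ range over the $X$-realizations of $P$, and $\beta$ over its $Y$-realizations.

If $\mu$ is not total, every $\alpha$ yields an $X$-realization of $Q_1^\mu$, since $\vec z\notin y$ then contains $\star$. So if such a $Q_1^\mu$ blames $X$, we let $P$ blame $X$. Failing that, if $Q_2^\mu$ blames $Y$ for some non-total $\mu$, we let $P$ blame $Y$, for the symmetric reason. Suppose neither happens. We claim that, for every $\alpha$ and every $\beta$,
$$A_1\subseteq\alpha(y)\subseteq A_2,\qquad A_2\subseteq\beta(x)\subseteq A_1.\tag{1}$$

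If $\vec d\in A_1$ and $\vec d\notin\alpha(y)$, then $\alpha$ yields an $X$-realization of $Q_1^{\vec d}$, contrary to the invariant. Hence $A_1\subseteq\alpha(y)$.

Next let $\vec e\in\beta(x)$, and let $\mu$ record the components of $\vec e$ that lie in $D_{j-1}$. Then $\beta$ and $\vec e$ yield a $Y$-realization of $Q_1^\mu$, so this position blames $X$. By our supposition $\mu$ is total, and therefore $\vec e\in A_1$. The other two inclusions are symmetric.

We now decide as follows.

- If $A_1\not\subseteq A_2$, blame $X$. Otherwise, if $A_2\not\subseteq A_1$, blame $Y$. Both decisions are justified by (1).
- If $A_1=A_2$ and $\nu(x)$ is undefined or differs from $A_1$, blame $Y$. Indeed, any $\beta$ has $\beta(x)=A_1\in D_j$, which forces $\nu(x)=A_1$.
- If $A_1=A_2=\nu(x)$, blame $X$. Indeed, any $\alpha$ has $\alpha(x)=A_1=\alpha(y)$, which violates $x\ne y$.

*Cut on a non-flat atom $\theta$.* Let $X$ own the head of $\theta$. Let $w_0$ be the weight of the premise containing $\neg\theta$, and put $k=i+w_0$. Adding $\neg\theta$ with colour $X$ to $P|k$ gives an $(i,k)$-position $P_0$.

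If some variable of $\theta$ is not $k$-visible to $X$, then $X$ chooses from $\{P_0\}$. The restriction of an $X$-realization assigns $\star$ to that variable, and so satisfies $\neg\theta$.

Otherwise, adding $\theta$ with colour $X$ to $P$ gives a $(k+1,j)$-position $P_1$, because $1+w_0+w_1\le j-i$. Then $X$ chooses from $\{P_0,P_1\}$. An $X$-realization gives $\theta$ a truth value, which restriction to level $k$ does not change.

*Cut on a flat atom $\theta$.* Let $X$ own the head. If all variables of $\theta$ are $i$-visible to $X$, then $X$ chooses between the two premises. Otherwise some variable of type $\mathcal U$ is not $i$-visible to $X$. Since $D_i$ and $D_j$ have the same Ur-elements, every $X$-realization assigns it $\star$. So $X$ chooses the premise containing $\neg\theta$.

This completes the definition of blame.

**The interpolating expression.** At the root, give $\Gamma_L$ colour $L$, and give $\Gamma_R$ and $\ell$ colour $R$. Let $L$ own the variables declared in $\Gamma_L$, and let $R$ own the rest. Let $\nu_L$ range over the partial maps from the variables of $L$ to $D_m$ that give $\vec c$ its fixed value. Let $\nu_R$ range over the partial maps from the variables of $R$ to $D_m$. Each pair gives a $(0,m)$-position $P(\nu_L,\nu_R)$. Define
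$$E=\{\nu_L(\vec z):\ \nu_L(\vec z)\text{ is defined, and }P(\nu_L,\nu_R)\text{ blames }R\text{ for every }\nu_R\}.$$

Suppose $\beta$ satisfies $\Gamma_R$, and $\nu_L$ witnesses $\vec d\in E$. Let $\nu_R$ record the values of $\beta$ that lie in $D_m$. Extend $\beta$ to the remaining variables by $\nu_L$ or $\star$. This is not an $R$-realization, since $R$ is blamed. So it falsifies $\ell$, which means that $\neg\ell(\vec d,\beta(y))$ holds.

Suppose $\alpha$ satisfies both $\Gamma_L$ and $\Gamma_R$. Let $\nu_L$ record its values in $D_m$ on the variables of $L$. For every $\nu_R$ we obtain an $L$-realization, so $P(\nu_L,\nu_R)$ blames $R$. Now take $\nu_R$ from $\alpha$ as well. As in the previous paragraph, $\ell$ must be falsified, so no component of $\vec z$ receives $\star$. Hence $\nu_L(\vec z)$ is defined and $\alpha(\vec z)\in E$.

The construction consists of $O(m^2)$ tables, each defined from earlier ones by a first-order condition. Appendix A.3 shows that, for a canonical choice of $\pi$, each definition is an NRC expression of polynomial size, computable without knowing $\pi$. This proves Lemma 4.5. ∎

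## 5 Synthesizing transformations from proofs with cut

A *block* is a formula $Q\vec x_1\in y_1\cdots Q\vec x_k\in y_k\ \psi$, where $k\ge1$, all the quantifiers $Q$ are of the same kind, and $\psi$ does not begin with that kind. Literals, $\top$ and $\bot$ have *rank* $1$. The connectives $\wedge$ and $\vee$ take the maximum of the ranks, and a block has rank $1+\operatorname{rank}(\psi)$. The rank of a proof is the largest rank of its cut formulas, or $0$ if it has none.

**Theorem 5.1.** *Fix $r\ge0$.*

(a) *Given $\Sigma$ and $n\ge|\Sigma|$, one can compute an NRC expression in time $\exp_r(n^{O(1)})$. It implements $\Sigma$ whenever $\Sigma$ has a proof of functionality of height at most $n$ and rank at most $r$, with cut formulas of size at most $n$.*

(b) *If $r\ge1$, there are formulas $\Sigma_n$ of size $O(n)$ that have proofs of functionality of height $O(n)$ and rank $r$, with cut formulas of bounded size, and whose implementations all have size $\exp_r(\Omega(n))$. This holds even for expressions that are correct only on finite instances.*

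(c) *For $r\ge1$, both statements remain true with size in place of height, for proofs of rank at most $r+1$ whose cut formulas of rank $r+1$ are blocks.*

The case $r=1$ of (b) uses only atomic cuts, so its proofs have weight $2^{O(n)}$. Thus the bound in Theorem 4.3 must be at least $m^{\Omega(1)}$, and weight cannot be replaced there by height.

### 5.1 The upper bounds

Say that $\Gamma$ *supports* $\varphi$ if one of the following holds, inductively:

- $\varphi$ is $\top$ or belongs to $\Gamma$;
- $\varphi$ is a conjunction and both conjuncts are supported;
- $\varphi$ is a disjunction and some disjunct is supported;
- $\varphi$ is $\exists\vec x\in y\,\psi$, and both $\vec z\in y$ and $\psi[\vec z/\vec x]$ are supported for some $\vec z$.

**Lemma 5.2.** *Let $\sigma$ be a type-respecting map from the declared variables of $\Delta$ to those of $\Gamma$, such that $\Gamma$ supports every formula of $\Delta\sigma$. Then a proof of $\Delta$ yields a proof of $\Gamma$ of no greater height or size, whose cut formulas are substitution instances of the original ones.*

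*Proof.* Use induction on the proof. Literals, $\bot$ and universal formulas are supported only when present. Cuts, and inferences whose principal formulas are present in $\Gamma$ after substitution, can be repeated. Any other inference is $(\wedge)$, $(\vee)$ or $(\exists)$. In that case $\Gamma$ already supports one premise, after extending $\sigma$ by the witnesses for $(\exists)$. ∎

We use two transformations.

*Removing Boolean structure.* A cut formula $\varphi$ of size at most $n$ is a Boolean combination of at most $n$ atoms and blocks. Cut on each of these in turn. Every resulting sequent supports $\varphi$ or $\neg\varphi$, so Lemma 5.2 lets us continue with one of the original premises. Doing this at all cuts multiplies the height by at most $n$ and does not increase the rank.

*Lowering the rank.* Let $\varphi$ be an existential block of rank $\rho\ge2$, with body $\psi$. Let $p$ and $q$ be proofs of $\Gamma,\varphi$ and $\Gamma,\neg\varphi$, both of rank below $\rho$.

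In $q$, delete $\neg\varphi$, its partial instances, and the inferences producing those partial instances. Replace each inference producing a complete instance of $\neg\psi$ by a cut on that instance. The other premise of this cut contains the guards and the instance of $\psi$, so it supports $\Gamma,\varphi$. We prove it from $p$ by Lemma 5.2.

The result is a proof of $\Gamma$ of rank below $\rho$, whose height is at most the sum of the heights of $p$ and $q$. Now take a proof of rank $\rho$, height $h$ and size $s$, whose cuts of rank $\rho$ are on blocks. Applying this step from the leaves down gives a proof of rank below $\rho$ and height at most $\min(2^h-1,s)$. Cut formulas do not grow.

*Proof of Theorem 5.1(a) and the upper bound in (c).* For $r=0$, apply Theorem 4.3. For $r\ge1$, alternate the two transformations $r-1$ times, and then remove Boolean structure once more. This gives a proof with atomic cuts and height $\exp_{r-1}(n^{O(1)})$. Its weight is $\exp_r(n^{O(1)})$, and Theorem 4.3 applies. For (c), first lower the rank once. This gives rank at most $r$ and height at most $n$. ∎

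### 5.2 The lower bounds

Fix $r\ge1$. Constants in this subsection may depend on $r$.

**The specification.** The inputs are binary relations $G$ and $\mathit{Succ}$, a ternary relation $\mathit{Add}$, and a set $S_0$, all over $\mathcal U$, together with Ur-elements $d_0,\dots,d_n,c_1,\dots,c_{r-1}$. We write $c_r$ for $d_n$. The output $o$ has type $\mathsf{Set}(\mathcal U)$, and the auxiliary variable $a$ has type $\mathsf{Set}(\mathcal U\times\mathsf{Set}(\mathcal U)\times\mathsf{Set}(\mathcal U))$. Put
$$\mathsf{step}(S)=\{u:(u,v)\in G\text{ for some }v\notin S\}.$$
The formula $\Sigma_n$ is the conjunction of the following conditions. Each has an evident $\Delta_0$ form.

- (A) $(d_t,d_{t+1})\in\mathit{Succ}$ for $t<n$.
- (B) $(c_{k+1},d_0,c_k)\in\mathit{Add}$ for $1\le k<r$, and $(c_1,S_0,o)\in a$.
- (C) If $(d_0,S,T)\in a$ then $T=\mathsf{step}(S)$. If $(d_0,y,z)\in\mathit{Add}$ then $(y,z)\in\mathit{Succ}$.
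- (D) For $R\in\{a,\mathit{Add}\}$: if $(x,x')\in\mathit{Succ}$ and $(x',y,z)\in R$, then $(x,y,w)\in R$ and $(x,w,z)\in R$ for some $w$.

**Short proofs of functionality.** Let $\Gamma$ consist of (C) and (D) for both $a$ and $a'$. Define
$$J_1(x)=\forall(x_1,S,T)\in a\ \forall(x_2,S',T')\in a'\ (x_1\ne x\vee x_2\ne x\vee S\ne S'\vee T=T'),$$
$$J_{k+1}(x)=\forall(x_1,y,z)\in\mathit{Add}\ (x_1\ne x\vee\neg J_k(y)\vee J_k(z)).$$
Then $J_k$ is a block of rank $k+1$. For $1\le k\le r$ we have
$$\Gamma\models J_k(d_0),\qquad\Gamma,\ (x,x')\in\mathit{Succ},\ J_k(x)\models J_k(x').\tag{2}$$
The second entailment follows from (D), by applying $J_k(x)$ twice. The first follows from (C), using the second entailment for $k-1$ when $k>1$.

By (B) and (2), $J_{k+1}(c_{k+1})$ implies $J_k(c_k)$. Also $J_1(c_1)$ implies $o=o'$. So, with both copies of (B),
$$\Gamma,\ \text{(B)},\ J_k(c_k)\models o=o'.\tag{3}$$
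Up to renaming variables, (2) and (3) do not depend on $n$. By Proposition 4.1 they have cut-free proofs of bounded size.

For Theorem 5.1(c), split the conjunctions and cut on $J_r(d_0),\dots,J_r(d_n)$ in turn. Close the negative premises by (2), and the last positive premise by (3). This proof has size $O(n)$.

For Theorem 5.1(b), let $H_t$ consist of $\Gamma$, the literals (A), and
$$\begin{cases}(d_t,S,T)\in a,\ \ (d_t,S',T')\in a',\ \ S=S',\ \ T\ne T'&\text{if }r=1,\\ (d_t,y,z)\in\mathit{Add},\ \ J_{r-1}(y),\ \ \neg J_{r-1}(z)&\text{if }r\ge2.\end{cases}$$
The sequent $H_0$ is unsatisfiable even without (A), so it has a cut-free proof of bounded height.

In $H_{t+1}$, boundedly many inferences extract from (D) the midpoint $w$, and also a midpoint $w'$ for $a'$ if $r=1$. Cut on $w=w'$ if $r=1$, and on $J_{r-1}(w)$ otherwise. Each premise contains a substitution instance of $H_t$. By Lemma 5.2 and induction, $H_n$ has a proof of rank $r$ and height $O(n)$.

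To prove functionality, first split the conjunctions. If $r=1$, cut on $S_0=S_0$. One premise is an axiom, and the other contains an instance of $H_n$. If $r\ge2$, cut on $J_{r-1}(d_0)$ and on $J_{r-1}(c_{r-1})$. Two of the three resulting sequents close by (2) and (3), and the third contains an instance of $H_n$.

**Implementations are large.** Set $d_t=t$ and $c_k=2^{c_{k+1}}$ for $k<r$, and let $N=2^{c_1}=\exp_r(n)$. On $\{0,\dots,c_1\}$, let $\mathit{Succ}$ be the successor relation, and let $\mathit{Add}$ consist of the triples $(x,y,y+2^x)$. For any finite graph $G$ and any set $S_0$ of vertices, let $a$ consist of all triples $(x,S,\mathsf{step}^{2^x}(S))$ with $x\le c_1$ and $S$ a set of vertices. Then $\Sigma_n$ holds with $o=\mathsf{step}^N(S_0)$. So every implementation computes this set.

We use the depth hierarchy theorem [Sip83, Hås86]. For each $k\ge3$ there is a family of Boolean functions that has polynomial size circuits of depth $k$, but none of depth $k-1$. Here circuits consist of unbounded fan-in AND and OR gates over literals.

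Take $k=N/2$, with $n$ large. Rewrite the depth $k$ circuits as $N$ layers of NAND gates above a layer of literals, with each gate reading only the layer below it. Let $G$ link each gate to its inputs, and let $S_0$ be the set of true literals. By induction on $t$, a gate in layer $t$ belongs to $\mathsf{step}^t(S_0)$ exactly when it is true. In particular, the output gate belongs to $o$ exactly when the circuit accepts.

By Appendix B, an implementation of size $s$ gives polynomial size circuits of depth $O(s^2)$ for this test. Hence $s=\Omega(\sqrt N)$, which is $\exp_r(\Omega(n))$. This completes the proof of Theorem 5.1. ∎

## 6 Synthesizing functions on untyped sets

The argument of Section 4 never used induction on types. It therefore also applies to the ordinary language of set theory. Recall that the *rudimentary functions* are generated from projections, unordered pairs and set difference by composition and by $\bigcup_{x\in y}g(x,\vec z)$.

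**Theorem 6.1.** *Let $\Sigma(\vec i,o,\vec a)$ be a $\Delta_0$ formula of set theory. Suppose the extensionality axiom proves $\Sigma(\vec i,o,\vec a)\wedge\Sigma(\vec i,o',\vec a')\to o=o'$. Then there is a rudimentary function $F$ such that $o=F(\vec i)$ for all sets satisfying $\Sigma$. A definition of $F$ can be computed in polynomial time from a closed tableau for the hypothesis.*

*Proof.* Use the calculus with a single type, whose objects are sets of objects of that type. There are no flat atoms. A closed tableau exists by first-order completeness, and the proof of Proposition 4.4(b) applies unchanged.

In Section 4.1, let $D_0$ consist of the input sets alone, and add $\bigcup D_{j-1}$ to $D_j$ at each stage. Transitivity was used only for $(\forall)$ and $(\notin)$, to see that members of $\nu(y)\in D_i$ are public. They now lie in $D_{i+1}\subseteq D_j$. This suffices, because the premises are treated as $(i+1,j)$-positions. The rest of the construction is unchanged.

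Finally, all the NRC operations used are rudimentary when tuples are read as Kuratowski tuples and $\mathsf{get}$ is read as $\bigcup$. ∎

## 7 Conclusion

Polynomial time synthesis of NRC expressions needs neither intuitionistic reasoning nor focusing, and it tolerates extensionality as an axiom. For cut-free proofs it depends only on height. Each further level of cut rank costs exactly one exponential.

Two questions remain. The first is how efficiently the synthesized expressions can be evaluated, since ours tabulate all positions of a proof. The second is whether the restriction to blocks in Theorem 5.1(c) can be dropped. Without it, our bounds in terms of proof size differ by one exponential.

# Supplementary materials

## A Proofs for Section 4

### A.1 Soundness and completeness

Soundness is immediate from the rules. For completeness, apply the rules other than (Cut) fairly. If no proof results, König's lemma gives a branch without axioms that is closed under the rules.

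Interpret each variable of type $\mathcal U$ by its class under the equalities on the branch. By recursion on types, interpret a set variable $y$ by the set of values of those $\vec z$ for which $\vec z\in y$ is on the branch. Membership atoms on the branch are then true, and equalities are true by $(=)$.

Negative literals are true by induction on the type of the head. At type $\mathcal U$, a false literal $x\ne y$ would give an axiom by $(=)$. For $\vec u\notin y$, rule $(\notin)$ separates $\vec u$ from every member of $y$. For $x\ne y$ at a set type, (Ext) supplies a member of the symmetric difference. An induction on formulas now shows that the whole branch is true, so the root is satisfiable. ∎

### A.2 Simulating other proof systems

In both parts we walk up the given proof from its root. We maintain a sequent $\Gamma$ of our calculus and a substitution from the variables of the given proof to those declared in $\Gamma$. A variable that first appears other than as an eigenvariable is sent to any declared variable of its type. We leave the substitution implicit.

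**Proof of Proposition 4.4(a).** Move succedent formulas to the left by negating them, and flatten tuples. The general calculus of [BPW23] then consists of:

- our rules $(\wedge)$, $(\vee)$, $(\exists)$ and $(\forall)$;
- axioms $\bot$ and $\varphi,\neg\varphi$;
- reflexivity, and replacement of equals in arbitrary formulas, both at type $\mathcal U$;
- rules for tupling, which now only rename variables.

Membership atoms occur only as guards, and the root contains $[o\ne o']$ in place of $o\ne o'$.

Let $\sim$ be the equivalence relation generated by the equalities of type $\mathcal U$ in $\Gamma$. A *variant* of a formula replaces some free occurrences of variables by $\sim$-equivalent ones. Say that $\Gamma$ *covers* the variants of its own formulas, of the expansions of its negative literals, of $\top$, and of $x=x$. Extend covering to $\wedge$, $\vee$ and $\exists$ by the clauses for support in Section 5.1. Covering is closed under variants and persists as $\Gamma$ grows. We maintain that $\Gamma$ covers the current sequent, as it does at the root.

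Reflexivity, replacement and the tupling rules need no inference. A logical rule needs at most one, depending on how its principal formula is covered.

- If it is covered by a clause for support, pass to a covered premise.
- If it is a variant of a formula of $\Gamma$, apply the same rule to that formula. For $(\forall)$, a variant of the guard is in $\Gamma$.
- If it is $[x\ne y]$ at a set type, apply (Ext). Each premise covers one disjunct.
- If it is a variant of $[\vec u\notin y]$, apply $(\notin)$. Each premise covers the instantiated disjunction.

At an axiom $\varphi,\neg\varphi$, decompose both formulas by these steps, treating an existential quantifier before its dual. The formulas have depth $O(|\Sigma|)$, so after $O(|\Sigma|)$ steps on each branch we cover $\bot$ or a pair $x=y$, $x\ne y$. In the first case we have an axiom. In the second, $\Gamma$ contains $x'\ne y'$ with $x'\sim y'$. At most one use of $(=)$ per equation of $\Gamma$ then gives an axiom. There are $O(h+|\Sigma|)$ equations, so the total height is $O(h+|\Sigma|)$. ∎

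**Proof of Proposition 4.4(b).** We consider ordinary ground tableaux [Fit96] for formulas in negation normal form. They have reflexivity and replacement of equals in literals, and they close on $\bot$ or on complementary literals. The sorts are our basic types, and the relation symbols are $=$ and $\in$. Bounded quantifiers abbreviate $\exists\vec x\,(\vec x\in y\wedge\varphi)$ and $\forall\vec x\,(\vec x\notin y\vee\varphi)$. The extensionality axioms are
$$\forall x\,\forall y\,\big(x=y\ \vee\ \exists\vec z\,((\vec z\in x\wedge\vec z\notin y)\vee(\vec z\in y\wedge\vec z\notin x))\big).$$

We maintain that each formula on the current tableau branch is of one of two kinds:

1. It is supported by $\Gamma$, where an unbounded existential formula is supported if one of its instances is.
2. It results from instantiating some or all of the leading universal quantifiers, either in an extensionality axiom or in the unabbreviated form of a bounded universal formula of $\Gamma$.

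A conjunction, disjunction or bounded existential formula of $\Gamma$ is treated by the corresponding rule. For a bounded existential we introduce the whole tuple of witnesses at once. Decomposing any other supported conjunction, disjunction or existential needs no inference. Instantiating a universal quantifier needs none either. The remaining steps are simulated as follows.

- To split $\vec z\notin y\vee\varphi[\vec z/\vec x]$, cut on $\vec z\in y$ and apply $(\forall)$ in the positive premise.
- To split an instance of extensionality, cut on $x=y$ and apply (Ext) in the negative premise. Both premises of (Ext) support the existential disjunct, and both continue with the same subtableau.
- Reflexivity is a cut on $x=x$, and replacement is $(=)$.
- Complementary literals lead to axioms by one use of $(=)$ or $(\notin)$.

A subtableau is duplicated only above (Ext), where weight takes a maximum. So each tableau node contributes $O(1)$ to the weight. ∎

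### A.3 Expressing the construction in NRC

Let $n$ be the size of the root sequent. "Polynomial" means polynomial in $n+m$.

**A canonical proof.** A proof of weight at most $m$ has height at most $m$. Each inference adds at most two formulas, which are literals or instances of subformulas of the root. It declares at most $n$ variables, whose types are components of types at the root. Choose new variables canonically. Then all variables come from a fixed list of polynomial length, and sequents and inferences have descriptions of polynomial length.

Depth-first search therefore decides, in polynomial space, whether such a sequent has a proof of weight at most $w$, for $w\le m$. Let $\pi$ be the proof that uses, at each node, the first inference beginning a proof of least weight. A node of $\pi$ is addressed by a sequence of at most $m$ premise numbers. Its sequent, inference and weight can be computed from this address in polynomial space. If no proof exists, we give these computations arbitrary results.

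**Encoding positions.** The *skeleton* of a position consists of its address, colours and owners. We encode it as a tuple of polynomially many Booleans.

For a property of bit strings decidable in polynomial space, one can construct in polynomial time a quantified Boolean formula defining it on strings of a given length [SM73]. NRC expresses such a formula by quantifying over $\{\emptyset,\{()\}\}$. So every polynomial space property of a bounded number of skeletons has an NRC test constructible in polynomial time.

We represent $D_j$ by one set for each type. The sets for $D_0$ are obtained from $\vec c$ by flattening and projection, treating larger types first. We represent $\nu$ by a tuple with one entry for each variable on the fixed list, the entry being empty or a singleton. The $(i,j)$-positions then form a subset of a product of polynomially many definable sets.

Suppose a skeleton designates a variable, such as the head of the principal literal. Its entry is a union over the variable list, with each term guarded by a test on the skeleton. Consequently visibility, splitness, and the tests on $\nu$ in Section 4.1 have expressions of polynomial size. So does the relation between a position and each position derived from it. This relation is a test on the two skeletons, together with an entrywise comparison of the two maps that allows for restriction and for new variables.

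**The tables.** Let $W_{i,j}$ be the set of $(i,j)$-positions that blame $L$. Define in order, for $j=0,\dots,m$,
$$D_j,\ W_{j,j},\ W_{j-1,j},\ \dots,\ W_{0,j}.$$

Each $W_{i,j}$ is a comprehension. Its condition distinguishes polynomially many cases, according to the rule, the type involved and the index $k$. Each case uses the tests above, quantifies over positions, and refers to earlier tables by name.

The sets $A_1$ and $A_2$ are comprehensions over products of the sets representing $D_{j-1}$. The new elements of $D_j$ are obtained by mapping the expression for $A_1$ over the relevant positions of level $j-1$, and taking the union over $i<j$. Finally, $E$ is defined from $W_{0,m}$ by the formula in Section 4.1.

We have polynomially many definitions, each constructible in polynomial time. Naming them in order, as in Section 3, gives the required expression. ∎

## B Proofs for Section 5: from NRC to circuits

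**Lemma B.1.** *Let $E$ be an NRC expression of size $s$ over the inputs of $\Sigma_n$, with output type $\mathsf{Set}(\mathcal U)$. Fix a finite $\mathcal U$, an element $g\in\mathcal U$, and all inputs other than $S_0$. Then $g\in E$ is computed from the characteristic vector of $S_0$ by a circuit of depth $O(s^2)$. For fixed $E$, its size is polynomial in $|\mathcal U|$.*

*Proof.* We represent values by gates. An Ur-element is represented by $|\mathcal U|$ gates, exactly one of which is true. A tuple is represented componentwise. A set is represented by a list of entries, each consisting of a guard gate and the representation of a possible member. It denotes the set of members whose guards are true, and repetitions are allowed.

The types of all subexpressions have depth $O(s)$. Equality of two representations can therefore be tested in depth $O(s)$, by recursion on the type, using mutual containment for sets.

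Now proceed by induction on $E$.

- Variables, tupling, projections, $\emptyset$, singletons and binary unions only rearrange representations.
- For $\bigcup\{E_1\mid x\in E_2\}$, build a copy of the circuit for $E_1$ on each entry of $E_2$, and conjoin its guards with the guard of that entry.
- For a difference, conjoin each guard on the left with the condition that no entry on the right has a true guard and an equal value.
- For $\mathsf{get}$, use equality tests to check that the set is a singleton. Select the first entry with a true guard if it is, and the default value otherwise. Selection takes constant depth: it is a disjunction of conjunctions for Ur-elements, it is componentwise for tuples, and it is a concatenation with strengthened guards for sets.

Each of the at most $s$ constructors adds $O(s)$ to the depth and keeps the size polynomial. The final membership test adds constant depth. Pushing negations to the inputs at most doubles the size and does not increase the depth. ∎
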